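# A short proof of non-uniqueness of bubbling for wave maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engelstein and Mendelson proved that a smooth quasi-equivariant wave map from $\mathbb R^{1+2}$ into a warped product $\mathbb T^2\times_f\mathbb S^2$, with energy just above the ground state, can develop a non-unique bubble. We prove their theorem by writing down a solution: a static harmonic sphere carried around a closed geodesic by a free wave. The only estimate needed comes from Poisson's formula. The construction works in their target, and also in the real-analytic product of a flat torus and a round sphere. A second argument gives examples whose data are constant outside a compact set.

## 1. Introduction

### Setting

Let $h$ be a smooth metric on $\mathbb T^2$ and let $f\in C^\infty(\mathbb T^2)$ with $\min f=1$. Let $\mathcal N=\mathbb T^2\times_f\mathbb S^2$ carry the metric $h+f^2g_{\mathbb S^2}$. A map $u=(\phi,\psi):[0,T)\times\mathbb R^2\to\mathcal N$ is a *wave map* if
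$$
D^\mu\partial_\mu\phi=(f\nabla f)(\phi)\,\partial^\mu\psi\cdot\partial_\mu\psi,
\qquad
\partial^\mu\big(f(\phi)^2\,\psi\times\partial_\mu\psi\big)=0. \tag{1}
$$
Here $\Box=\partial^\mu\partial_\mu=-\partial_t^2+\Delta$. Static solutions are harmonic maps. Smooth solutions are determined by their data $(u_0,u_1)$ and conserve the energy $\mathcal E=\int(|\nabla u|^2+|\partial_tu|^2)\,dx$; see [SS]. We write $T\in(0,\infty]$ for the maximal existence time. Sobolev norms refer to an isometric embedding $\mathcal N\subset\mathbb R^d$.

Let $R_\theta$ denote rotation by $\theta$, both of $\mathbb R^2$ and of $\mathbb S^2$ about $e_3$. We call $u$ *equivariant* if $\phi$ is radial and $\psi(t,R_\theta x)=R_\theta\psi(t,x)$. Such maps are quasi-equivariant in the sense of [EM], for the isometries $(p,q)\mapsto(p,R_\theta q)$. The harmonic map
$$
Q:\mathbb R^2\to\mathbb S^2,\qquad Q(x)=\frac{(2x,\,1-|x|^2)}{1+|x|^2},
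$$
commutes with $R_\theta$ and has energy $8\pi$.

We use the following notions from [EM]. A scale $\lambda>0$ at time $t\to T$ is *admissible* if $\lambda=o(T-t)$ when $T<\infty$, and $\lambda=o(t)$ when $T=\infty$. Below, $\omega:\mathbb R^2\to\mathcal N$ denotes a nonconstant harmonic map.

* The map $u$ *develops the bubble* $\omega$ if there are $t_n\to T$, admissible $\lambda_n$ and an open interval $I\ni0$ such that $u(t_n+\lambda_nt,\lambda_nx)\to\omega(x)$ strongly in $H^1_{\rm loc}(I\times\mathbb R^2)$, and
$$
u(t_n,\lambda_n\,\cdot)\to\omega\quad\text{in }C^0_{\rm loc}(\mathbb R^2\setminus\{0\}). \tag{2}
$$
* It has a *unique bubble* if $u(t,\lambda(t)\,\cdot)\to\omega$ in $C^0_{\rm loc}(\mathbb R^2\setminus\{0\})$ as $t\to T$, for some $\omega$ and some continuous admissible $\lambda(t)$.
* It is *strongly winding* if, whenever (2) holds with $t_n\to T$ and admissible $\lambda_n$, the sequence $\hat u(t_n,\lambda_n\,\cdot)$ has no subsequence converging in $C^0_{\rm loc}(\mathbb R^2\setminus\{0\})$. Here $\hat u$ is a lift of $u$ to the universal cover.

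Let $\mathcal E_{\rm quasi}(\mathcal N)$ be the least energy of a nonconstant quasi-equivariant harmonic map $\mathbb S^2\to\mathcal N$.

### Previous work

**Theorem (Engelstein–Mendelson [EM, Main Theorem]).** *There are a smooth target $\mathcal N=\mathbb T^2\times_f\mathbb S^2$ and smooth, finite-energy, quasi-equivariant data with*
$$
\|(u_0,u_1)\|_{\dot H^3\times\dot H^2}<\infty,\qquad \mathcal E(u_0,u_1)<\mathcal E_{\rm quasi}(\mathcal N)+\varepsilon_1,
$$
*whose solution develops a bubble as $t\to T$ but has no unique bubble. Here $\varepsilon_1>0$ depends only on $\mathcal N$.*

To my knowledge, theirs is the only known proof. It adapts Topping's winding example for the harmonic map heat flow [T] and has four main ingredients:

1. a non-analytic target with a spiralling geodesic;
2. the large-data theory of Sterbenz and Tataru [ST];
3. an analysis of the energy in the self-similar region, to exclude scattering;
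4. an energy gap and a classification of low-energy bubbles.

It also yields strong winding and infinitely many examples. It does not decide whether $T$ is finite.

In contrast, soliton resolution holds in continuous time for equivariant maps into $\mathbb S^2$ [DKMM, JL]. For a different equation, the three-dimensional quintic wave equation, a global solution with non-unique limiting profile was recently constructed in [CHS].

### Results

**Theorem A.** *Suppose that $f=1$ along a non-contractible closed geodesic $\gamma$ of $(\mathbb T^2,h)$. For every $\varepsilon>0$ there are infinitely many global smooth equivariant wave maps $u$ into $\mathcal N$ with the following properties.*

1. *The data satisfy $u_1=0$, $\nabla u_0\in H^m$ for every $m$, and $\mathcal E<\mathcal E_{\rm quasi}(\mathcal N)+\varepsilon$.*
2. *For every point $p$ of $\gamma$ there are times $t_n\uparrow\infty$ such that $u(t_n+t,x)\to(p,Q(x))$ in $C^1_{\rm loc}(\mathbb R^{1+2})$. Thus $u$ develops a continuum of different bubbles.*
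3. *For every function $\lambda(t)=o(t)$ and every $x$, the point $u(t,\lambda(t)x)$ has no limit as $t\to\infty$. Thus $u$ has no unique bubble.*
4. *The map $u$ is strongly winding.*

The hypothesis holds for a flat torus with $f\equiv1$. So Theorem A contains the Engelstein–Mendelson theorem, for every $\varepsilon_1>0$. It also shows that non-uniqueness occurs for a real-analytic target, which appears to be new.

The hypothesis holds for the target of [EM] as well. In their coordinates $(w,z)$, the function $f$ takes its minimum $1$ on $\{w=0\}$. The metric coefficients are constant up to $O(w^2)$, so this circle is a geodesic.

The proof of Theorem A occupies Section 2 and uses none of the four ingredients above. Its bubbles have the fixed scale $\lambda_n=1=o(t_n)$, and its data have no limit at spatial infinity. The theorem of [EM] allows both features. The next result gives a second short proof of that theorem, in which the data can be localized and the winding is driven by the warping, as in [EM].

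**Theorem B.** *There are explicit smooth $h$ and $f$, and a geodesic $\gamma:\mathbb R\to\mathbb T^2$, with the following property. Let*
$$
u_0=(\gamma(y_0),\psi_0),\qquad u_1=(y_1\gamma'(y_0),\psi_1)
$$
*be any smooth equivariant data with $\nabla u_0,u_1\in H^2$, $\psi_0(0)=e_3$ and $\psi_0(\infty)=-e_3$. Then the solution develops a bubble, is strongly winding, and has no unique bubble.*

*For every $\varepsilon>0$ there are such data with $u_1=0$, with $u_0$ constant outside a compact set, and with $\mathcal E<\mathcal E_{\rm quasi}(\mathcal N)+\varepsilon$.*

Unlike [EM], Theorem B needs no upper bound on the energy. Its proof, in Section 3, uses [ST] but dispenses with ingredients 3 and 4. As in [EM], we do not decide whether $T$ is finite for these solutions.

**Sources of ideas.** Composing a geodesic with a free wave is a classical way to produce wave maps; see [S, DG]. Slowly decaying tails are known to drive soliton parameters in other problems [GNT, P]. The target in Theorem B is a variant of those in [T, EM]. The use of the degree to force bubbling comes from [EM] and its sources.

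## 2. Proof of Theorem A

Let $\gamma:\mathbb R\to\mathbb T^2$ be a unit-speed geodesic along which $\nabla f$ is a multiple of $\gamma'$, and put $F=f\circ\gamma$. For $\phi=\gamma(Y)$ we have $D^\mu\partial_\mu\phi=(\Box Y)\gamma'(Y)$ and $\nabla f(\phi)=F'(Y)\gamma'(Y)$. Hence $(\gamma(Y),\psi)$ solves (1) if and only if
$$
\Box Y=F(Y)F'(Y)\,\partial^\mu\psi\cdot\partial_\mu\psi,\qquad
\partial^\mu\big(F(Y)^2\,\psi\times\partial_\mu\psi\big)=0. \tag{3}
$$

In Theorem A, $f$ is minimal along $\gamma$, so $\nabla f=0$ there and $F\equiv1$. The system decouples:
$$
u(t,x)=\big(\gamma(v(t,x)),\,Q(x)\big)\quad\text{is a wave map whenever }\Box v=0. \tag{4}
$$

We need a free wave of small energy that drifts to infinity. In two dimensions, a smooth radial step of height $a$ costs energy proportional to $a^2$, at every scale. We therefore add up steps of height $1/k$ at scales $2^k$.

**Lemma 1.** *There is a smooth radial solution $v$ of $\Box v=0$ on $\mathbb R^{1+2}$, with $\partial_tv(0,\cdot)=0$ and $\nabla v(0,\cdot)\in H^m$ for all $m$, such that*
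$$
\lim_{t\to\infty}v(t,0)=\infty,\qquad |\nabla_{t,x}v(t,x)|\le \frac Ct\quad\text{for } t>0,\ |x|\le \frac t2. \tag{5}
$$

*Proof.* Fix a smooth radial $\chi$ with $\chi=0$ for $|x|\le2$ and $\chi=1$ for $|x|\ge3$. Let $W$ be the free wave with data $(\chi,0)$. By finite speed of propagation, $W=0$ where $|t|+|x|\le2$.

The wave $W-1$ has data supported in $\{|y|\le 3\}$. For $t>|x|+3$, Poisson's formula therefore gives
$$
W(t,x)-1=\frac{t}{2\pi}\int_{|y|\le3}\frac{1-\chi(y)}{(t^2-|x-y|^2)^{3/2}}\,dy .
$$
If $t\ge12$ and $|x|\le t/2$, then $|x-y|\le 3t/4$ in this integral. Using smoothness for $1\le t\le12$, we obtain
$$
|W-1|\le Ct^{-2},\qquad|\nabla_{t,x}W|\le Ct^{-3}\qquad(t\ge1,\ |x|\le t/2). \tag{6}
$$

Define
$$
v(t,x)=\sum_{k\ge1}\frac1k\,W(2^{-k}t,2^{-k}x).
$$
The sum is locally finite, so $v$ is a smooth radial free wave with $\partial_tv(0,\cdot)=0$. At $t=0$ the gradients of the summands have disjoint supports. So for $m\ge1$,
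$$
\|\nabla^mv(0,\cdot)\|_{L^2}^2=\|\nabla^m\chi\|_{L^2}^2\sum_{k\ge1}\frac{4^{-k(m-1)}}{k^2}<\infty .
$$

If $|x|\le t/2$, the summands with $2^k\ge t$ vanish near $(t,x)$. Applying (6) to the others gives
$$
|\nabla_{t,x}v|\le C\sum_{2^k<t}\frac{4^k}{t^3}\le\frac {C'}t,
\qquad
\Big|v(t,0)-\sum_{2^k<t}\frac1k\Big|\le C\sum_{2^k<t}\frac{4^k}{t^2}\le C' .
$$
The harmonic series diverges, so (5) follows. ∎

Next we identify the ground state energy. For the flat product this is classical: the torus component of a harmonic sphere is constant, and the sphere component has energy $8\pi|\deg|$. The following lemma covers every $h$ and $f$.

**Lemma 2.** *Every nonconstant harmonic map $(\phi,\psi):\mathbb S^2\to\mathcal N$ has energy at least $8\pi$, and $\mathcal E_{\rm quasi}(\mathcal N)=8\pi$.*

*Proof.* If $\psi$ were constant, then $\phi$ would be harmonic by (1). Every harmonic map from $\mathbb S^2$ to a closed orientable surface of positive genus is constant ([EW]; see [LO, Corollary 2.2]). So $\psi$ is nonconstant.

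Suppose that $\psi$ omits two antipodal points. Let $\alpha\in(0,\pi)$ and $\vartheta$ be its polar and azimuthal angles about that axis. Since the domain is simply connected, $\vartheta$ lifts to a real function. Put $a=f(\phi)^2$. Varying $\vartheta$ in the energy gives $\operatorname{div}(a\sin^2\!\alpha\,\nabla\vartheta)=0$, so $\vartheta$ is constant. Varying $\alpha$ then gives $\operatorname{div}(a\nabla\alpha)=0$, so $\alpha$ is constant. This is a contradiction.

The image of $\psi$ therefore meets every antipodal pair, so it has area at least $2\pi$. Either $\psi$ is onto, or it has degree zero and takes every regular value in its image at least twice. In both cases the area formula gives $\int|\det d\psi|\ge4\pi$. Hence the energy is at least $\int|\nabla\psi|^2\ge2\int|\det d\psi|\ge8\pi$.

Finally, if $f(p)=1$, then $(p,Q)$ is harmonic and equivariant with energy $8\pi$. ∎

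**Proof of Theorem A.** Parametrize $\gamma$ by arclength, with period $L$. Multiply the wave of Lemma 1 by any positive constant small enough that $\|\nabla v(0,\cdot)\|_{L^2}^2<\varepsilon$. This preserves (5). Define $u$ by (4). It is a global smooth equivariant wave map, and different constants give different maps.

*Property 1.* We have $u_1=0$ and $\mathcal E=8\pi+\|\nabla v(0,\cdot)\|^2_{L^2}$, so Lemma 2 gives the energy bound. All derivatives of positive order of $v(0,\cdot)$ and $Q$ lie in $L^2\cap L^\infty$. The map $(s,q)\mapsto(\gamma(s),q)\in\mathbb R^d$ is smooth and periodic in $s$, so its derivatives are bounded. By the chain rule, $\nabla u_0\in H^m$ for all $m$.

*Property 2.* Let $p=\gamma(s)$. For large $n$, let $t_n$ be the first positive time at which $v(t_n,0)=s+nL$. These times exist by (5), and $t_n\uparrow\infty$. By the gradient bound in (5),
$$
v(t_n+t,x)-nL\to s\quad\text{in }C^1_{\rm loc}(\mathbb R^{1+2}).
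$$
Hence $u(t_n+t,x)\to(p,Q(x))$ in $C^1_{\rm loc}$.

*Property 3.* If $\lambda=o(t)$ and $x$ is fixed, then (5) gives, for large $t$,
$$
|v(t,\lambda x)-v(t,0)|\le C\lambda|x|/t\to0. \tag{7}
$$
So every point of $\gamma$ is a limit point of $\gamma(v(t,\lambda(t)x))$ as $t\to\infty$.

*Property 4.* If $t_n\to\infty$ and $\lambda_n=o(t_n)$, then $v(t_n,\lambda_nx)\to\infty$ for every $x$, by (5) and (7). Since $\gamma$ is non-contractible, its lift to $\mathbb R^2$ leaves every compact set. Hence so does $\hat u(t_n,\lambda_nx)$. ∎

This completes the proof of the Engelstein–Mendelson theorem.

## 3. Localized data: proof of Theorem B

### Step 1. The target

Use coordinates $w,z\in\mathbb R/2\pi\mathbb Z$ on $\mathbb T^2$ and set
$$
h=dz^2+(dw+\sin^2\!w\,dz)^2,\qquad
f=2-\tanh\big(\sigma-\sin(\sigma-z)\big),\qquad \sigma=\frac{\cos w}{|\sin w|}.
$$
Put $f=1$ on $\{w=0\}$ and $f=3$ on $\{w=\pi\}$. As $\sigma\to\pm\infty$, the function $f-(2\mp1)$ and all its $(\sigma,z)$-derivatives decay exponentially, while the $w$-derivatives of $\sigma$ grow polynomially in $\sigma$. So $f$ is smooth, and $\min f=1$.

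Let $\gamma(s)=(\operatorname{arccot}s,\ s)$, with $\operatorname{arccot}s\in(0,\pi)$. The form $dw+\sin^2\!w\,dz$ annihilates $\gamma'$. Hence $\gamma$ has unit speed and is orthogonal to $\partial_w$. Since $h\ge dz^2$, with equality on $\gamma'$, the curve locally minimizes length and is a geodesic.

Along $\gamma$ we have $\sigma\equiv z \pmod{2\pi}$. The derivative $\partial_wf$ contains the factor $1-\cos(\sigma-z)$, so it vanishes there. Thus $\nabla f$ is a multiple of $\gamma'$, and the reduction (3) applies with
$$
F(s)=2-\tanh s,\qquad F'<0 .
$$

Let $u=(\phi,\psi)$ be the solution with the data of Theorem B. It is equivariant by uniqueness. Let $Y$ be the real lift of the $z$-coordinate of $\phi$ with $Y(0,\cdot)=y_0$. It is smooth and radial on $[0,T)\times\mathbb R^2$.

We have $\phi=\gamma(Y)$ throughout. Indeed, in any compact backward light cone, the set of times up to which this identity holds is closed by continuity. It is open by local existence for (3) and uniqueness for (1).

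### Step 2. Strong winding and non-uniqueness

**Claim.** *If (2) holds, then $|Y(t_n,\lambda_nx)|\to\infty$ for every $x\ne0$.*

The functions $y_n(r)=Y(t_n,\lambda_nr)$ satisfy $2\pi\int_0^\infty (y_n')^2\,r\,dr\le\mathcal E$. They are therefore equicontinuous on compact subsets of $(0,\infty)$. If the claim fails, a subsequence converges locally uniformly to a real function $y$ with
$$
\int_0^\infty(ry')^2\,\frac{dr}r<\infty. \tag{8}
$$
Then $\omega=(\gamma(y),\psi_\infty)$ away from the origin. The function $y$ is smooth, being a continuous lift of the $z$-coordinate of $\omega$. Since $\omega$ is harmonic, (3) gives
$$
(ry')'=r\,F(y)F'(y)\,|\nabla\psi_\infty|^2\le0 .
$$
So $ry'$ is monotone, and (8) forces $ry'\equiv0$. As $F'<0$, it follows that $\nabla\psi_\infty\equiv0$. Thus $\omega$ is constant, a contradiction. This proves the claim.

The claim gives strong winding, since $Y$ is a coordinate of the lift $\hat u$.

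Suppose $u$ had a unique bubble with scale $\lambda(t)$, and fix $x\neq0$. By the claim, the continuous function $Y(t,\lambda(t)x)$ tends to $+\infty$ or $-\infty$, so it has no limit modulo $2\pi$. But modulo $2\pi$ it is the $z$-coordinate of $u(t,\lambda(t)x)$, which converges. Hence there is no unique bubble.

### Step 3. A bubble exists

We use the following result, which is also the starting point of [EM]. Let $P_k$ be the Littlewood–Paley projections and put $\|U\|_*=\sup_{k\in\mathbb Z}\|P_kU\|_{L^\infty}$. Dilations change this seminorm by at most a universal factor.

**Theorem** (Sterbenz–Tataru [ST, Theorems 1.2, 1.3 and 1.5]; see also [LO, Theorem 1.2]). *A maximal smooth finite-energy wave map into a compact manifold $\mathcal N$ satisfies one of the following alternatives.*

**(a)** *There are $t_n\to T$, $x_n\in\mathbb R^2$, admissible $\lambda_n$ and an open interval $I\ni 0$ such that $u(t_n+\lambda_nt,x_n+\lambda_nx)$ converges strongly in $H^1_{\rm loc}(I\times\mathbb R^2)$ to a Lorentz transform $\Omega$ of a nonconstant finite-energy harmonic map.*

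**(b)** *We have $T=\infty$. For all $R,\eta>0$ and all sufficiently large $t$, the restriction of $u(t)$ to $\{|x|\le t+R\}$ has an extension $U:\mathbb R^2\to\mathcal N$ with $\|\nabla U\|_{L^2}^2\le2\mathcal E$ and $\|U\|_*\le\eta$.*

Alternative (b) is what [ST, Theorem 1.5(B)] gives for the maps $u(Rt-R,Rx)$.

**The solution crosses the equator inside a cone.** Equivariance gives $|\partial_\theta\psi|^2=1-\psi_3^2$, and therefore
$$
|\partial_r\psi_3|\le|\partial_r\psi|\sqrt{1-\psi_3^2}\le\tfrac r2|\nabla\psi|^2 .
$$
So the variation of $\psi_3(t,\cdot)$ on $[\rho,\infty)$ is at most $\frac1{4\pi}$ times the energy in $\{|x|\ge\rho\}$. In particular $\psi_3$ has a limit as $r\to\infty$. This limit is $\pm1$, because $\int(1-\psi_3^2)\,dr/r<\infty$.

Choose $R$ so that the initial energy in $\{|x|\ge R\}$ is less than $4\pi$. The energy in $\{|x|\ge t+R\}$ is nonincreasing in $t$. Hence $\psi_3$ never vanishes in this connected spacetime region, and it is negative there since $\psi_0(\infty)=-e_3$.

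By equivariance $\psi(t,0)=\pm e_3$, so by continuity $\psi_3(t,0)=1$. Thus for every $t$ there is $\rho(t)\in(0,t+R)$ with $\psi_3(t,\rho(t))=0$.

**Alternative (b) is impossible.** Otherwise take extensions $U_n$ at times $t_n$ with $\|U_n\|_*\to0$, and put $V_n(x)=U_n(\rho(t_n)x)$. These maps are bounded in $L^\infty\cap\dot H^1$. A subsequence converges almost everywhere and weakly in $H^1_{\rm loc}$ to a bounded map $V$. Then $P_kV=0$ for all $k$, so $V$ is constant.

By compactness of the trace, $V_n$ converges to a constant in $L^2$ of the unit circle. But for $|x|=1$, the sphere components of $V_n(x)$ and $V_n(-x)$ are antipodal points of the equator. This is a contradiction, so (a) holds.

**The bubble is centred and static.** Put $u_n(t,x)=u(t_n+\lambda_nt,\lambda_nx)$. By (a), there are a compact interval $J\subset I$ and constants $K,c>0$ such that, for large $n$,
$$
\int_J\int_{|x-x_n/\lambda_n|<K}|\nabla u_n|^2\,dx\,dt\ge c .
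$$
The integrand is radial, and its integral over $J\times\mathbb R^2$ is at most $|J|\mathcal E$. Counting disjoint rotated copies of the disc shows that $x_n/\lambda_n$ is bounded. After passing to a subsequence and translating $\Omega$, we may take $x_n=0$. Then $\Omega$ is equivariant.

As a Lorentz transform of a static map, $\Omega$ satisfies $\partial_t\Omega+b\cdot\nabla\Omega=0$ for some $b\in\mathbb R^2$. Rotating by $\pi$ gives the same equation with $-b$. Hence $\partial_t\Omega=0$, and $\Omega=\omega(x)$ is a nonconstant harmonic map.

By Fubini's theorem, along a subsequence $u_n(\tau,\cdot)\to\omega$ in $L^2_{\rm loc}$ for some $\tau\in I$. These maps are equicontinuous on annuli, since $|\partial_ru_n|$ is radial and bounded in $L^2$, and $|\partial_\theta u_n|\le3$. Replacing $t_n$ by $t_n+\lambda_n\tau$ and $I$ by $I-\tau$, we obtain (2). So $u$ develops the bubble $\omega$.

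### Step 4. Localized data near the ground state

Take $u_1=0$, a constant $y_0\equiv a$, and
$$
\psi_0=(\sin\alpha\cos\theta,\ \sin\alpha\sin\theta,\ \cos\alpha),\qquad
\pi-\alpha(r)=\big(1-\chi(r/\rho)\big)(\pi-2\arctan r),
$$
with $\chi$ as in Lemma 1 and $\rho\ge1$. Then $\psi_0=Q$ for $r\le2\rho$ and $\psi_0=-e_3$ for $r\ge3\rho$. In between, $|\nabla\psi_0|\le C\rho^{-2}$. Therefore
$$
\mathcal E\le F(a)^2\,(8\pi+C\rho^{-2}).
$$
Since $F(a)\to1$ as $a\to\infty$, Lemma 2 shows that $\mathcal E<\mathcal E_{\rm quasi}(\mathcal N)+\varepsilon$ for large $a$ and $\rho$. ∎
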